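# Universal logarithms in three-body scattering of $p$-wave resonant mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the zero-energy three-body transition amplitude of an ultracold mixture around an interspecies $p$-wave resonance. Beyond the known square-root divergence, we find two further terms that are fixed by two-body parameters: a logarithmic divergence and a nonanalytic correction to it. Both are obtained in closed form for arbitrary masses and scattering lengths, with an error bound that includes all multiple-scattering processes. They give a three-term universal law for recombination into the shallow dimer and show that recombination into deep dimers is continuous across the resonance. We also determine the divergent terms for split resonances and for spin-1 bosons.

*Introduction.*—Mixtures with tunable interspecies $p$-wave interactions are available in ${}^{85}$Rb–${}^{87}$Rb [1] and ${}^{23}$Na–${}^{87}$Rb [2]. Their effective three-body interaction and threshold recombination rate are set by one complex amplitude $\mathcal U_0$, which is closely related to the scattering hypervolume [3, 4]. Mestrom *et al.* [5] discovered that $\mathcal U_0$ diverges as $\sqrt{-a_p}$, where $a_p$ is the $p$-wave scattering volume (their $a_1$). They obtained the prefactor from processes with three successive two-body collisions.

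For $a_p>0$ this term is imaginary and says nothing about elastic scattering. There, the square-well calculations of Ref. [5] revealed a logarithmic divergence of $\mathrm{Re}\,\mathcal U_0$, whose coefficient was not derived. A similar logarithm was conjectured for spin-1 bosons [6]. Related analytic work treats nonresonant mixtures [4] or identical fermions, whose recombination rate vanishes at threshold [7, 8].

In this Letter, we prove that the logarithm is universal and calculate its coefficient. We also derive the next universal term. The Supplemental Material contains the full derivation.

*Formalism.*—We set $\hbar=1$ and label each pair by its spectator $\alpha=1,2,3$. Pair $\alpha$ has reduced mass $\mu_\alpha$ and scattering length $a_\alpha$. Let $U^{(\alpha)}$ be the part of the zero-energy three-body transition operator [9] in which pair $\alpha$ interacts last. For zero pair momentum and small spectator momentum $q\neq0$,

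$$
\langle\mathbf 0,\mathbf q|U^{(\alpha)}|\mathbf 0,\mathbf 0\rangle=\frac{A_\alpha}{q^2}+\frac{B_\alpha}{q}+C_\alpha\ln(q\rho)+\frac{\mathcal U^{(\alpha)}}{(2\pi)^6}+o(1),\tag{1}
$$

where $\rho$ is a fixed length. As in Ref. [5], $\mathcal U_0=\sum_\alpha\mathcal U^{(\alpha)}$. We make two assumptions.

(i) The pair potentials are real, bounded and central, vanish beyond a range $R$, and depend analytically on a tuning parameter $\eta$. At $\eta=0$, $1/a_p$ crosses zero linearly for one pair, or for several pairs with the same masses and potential. No other two-body state or resonance lies at threshold.

(ii) At $\eta=0$, no trimer with zero angular momentum lies exactly at threshold. The precise condition is given in Sec. II of the Supplemental Material. The same exception occurs away from resonance [5].

Any number of deep dimers is allowed, and the scattering lengths need not be small.

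The resonant pairs have reduced mass $\mu_r$ and phase shift $k^3\cot\delta_p=-1/a_p-\tilde r_pk^2/2+\dots$. We define

$$
\ell=2/\tilde r_p,\qquad \kappa=\sqrt{-\ell/a_p}.\tag{2}
$$

For $a_p>0$ we take $\kappa=-ik_b$, where $k_b=\sqrt{\ell/a_p}$ is the leading-order binding wave number of the shallow dimer.

*$p$-wave resonance.*—Let $\mu=\sqrt{m_1m_2m_3/(m_1+m_2+m_3)}$. For $\alpha\ne\beta$, with $\gamma$ the remaining index, we define

$$
w=\frac{\mu}{m_\gamma},\qquad \theta=2\arctan w,\qquad g(\theta)=\frac{\theta}{\sin\theta}.\tag{3}
$$

We set $\sigma=1$ if $\beta$ follows $\alpha$ cyclically and $\sigma=-1$ otherwise. Sums over $\beta$ exclude $\alpha$, and the indices $\alpha\beta$ on $\sigma,w,g,g',g''$ are implied. Primes on $g$ denote derivatives with respect to $\theta$. The result involves the areas

$$
\begin{aligned}
y_\alpha&=a_\alpha\sum_\beta a_\beta, & Y_\alpha&=y_\alpha-\sum_\beta\left(g\,y_\beta+3\sigma g'z_\beta\right),\\
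z_\alpha&=\ell\sum_\beta\sigma w\,a_\beta, & Z_\alpha&=z_\alpha-\sum_\beta\left(\sigma g'y_\beta+3g''z_\beta\right),
\end{aligned}\tag{4}
$$

except that $z_\alpha=Z_\alpha=0$ for a nonresonant pair. All parameters are evaluated on resonance.

Our main result is that, on both sides of the resonance,

$$
\boxed{\;\mathcal U_0=-\frac{\mathcal A}{\kappa}+\mathcal B\ln(\kappa R)+\mathcal U_*+\mathcal C\,\kappa\ln(\kappa R)+O(|\kappa|)\;}\tag{5}
$$

with the real coefficients

$$
\begin{aligned}
\mathcal A&=\frac{24\pi^2}{\mu\ell}\sum_\alpha z_\alpha^2,\\
\mathcal B&=\frac{48\pi}{\mu}\sum_\alpha z_\alpha\Big[z_\alpha-\sum_\beta\left(2\sigma g'y_\beta+3g''z_\beta\right)\Big],\\
\mathcal C&=\frac{32\pi}{\mu_r}\sum_\alpha z_\alpha\sum_\beta\Big[\sigma w\,a_\beta Y_\beta+3\ell\,(1+2w^2)Z_\beta\Big].
\end{aligned}\tag{6}
$$

The complex constant $\mathcal U_*$ is the same on both sides. Like the $O(|\kappa|)$ term, it receives contributions from short distances, and we do not evaluate it.

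The first term of Eq. (5) is the law of Ref. [5]. The three parts of $\mathcal B$ come from the width of the resonance, from one additional $s$-wave collision, and from transfer of the resonant state between two pairs.

By the optical theorem, $-\mathrm{Im}\,\mathcal U_0=\Gamma_{\rm sh}+\Gamma_{\rm deep}$, where the two terms are proportional to the recombination rates into shallow and deep dimers. We find

$$
\begin{aligned}
\Gamma_{\rm sh}&=\frac{\mathcal A}{k_b}+\frac{\pi}{2}\mathcal B+\mathcal C\,k_b\ln(k_bR)+O(k_b)&&(a_p>0),\\
\Gamma_{\rm deep}&=-\mathrm{Im}\,\mathcal U_*+O(|\kappa|)&&(\text{either sign of }a_p).
\end{aligned}\tag{7}
$$

No three-body parameter enters the three displayed terms of $\Gamma_{\rm sh}$. Its constant term also measures the slope of the elastic logarithm.

If all $z_\alpha$ vanish, so do $\mathcal A$, $\mathcal B$ and $\mathcal C$. The shallow-dimer rate is still universal, but now tends to zero on resonance:

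$$
\Gamma_{\rm sh}=\frac{24\pi^2\ell k_b}{\mu}\sum_\alpha Z_\alpha^2+O(k_b^2\ln k_b).\tag{8}
$$

We now specialize to two identical bosons B and a particle X, with resonant BX interactions and $\chi=m_{\rm X}/m_{\rm B}$. We put $w=[\chi(2+\chi)]^{-1/2}$, $\theta=2\arctan w$, $\bar\theta=(\pi-\theta)/2$ and $z=\ell w(a_{\rm BX}-\chi a_{\rm BB})$. Then

$$
\mathcal B=\frac{96\pi z}{w\,m_{\rm X}}\Big\{[1+3g''(\theta)]\,z-2a_{\rm BX}\big[g'(\theta)(a_{\rm BX}+a_{\rm BB})-2g'(\bar\theta)\,a_{\rm BB}\big]\Big\}.\tag{9}
$$

For equal masses, which is nearly the case in ${}^{85}$Rb–${}^{87}$Rb, this reduces to

$$
\frac{\pi\mathcal B}{2\mathcal A}=\Big(\frac{10\pi}{3\sqrt3}-3\Big)\ell-\Big(4-\frac{4\pi}{3\sqrt3}\Big)a_{\rm BX}.\tag{10}
$$

Multiplied by $k_b$, this is the relative correction to the square-root law for $\Gamma_{\rm sh}$. It is independent of $a_{\rm BB}$.

*Comparison with the square well.*—The model of Ref. [5] has $a_{\rm BB}=0$, $a_{\rm BX}=R$ and $\tilde r_pR=3$. Equation (9) predicts that $m_{\rm X}\mathrm{Re}\,\mathcal U_0/R^4$ contains the term $-\Omega\ln(|a_p|/R^3)$, with

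$$
\Omega=32\pi\Big[\tfrac23\tan(\theta/2)\,(1+3g'')-2g'\Big].\tag{11}
$$

This is positive for every $\chi$, because $\tan(\theta/2)>\theta/2$ and the Taylor coefficients of $\theta/3+\theta g''-2g'$ are nonnegative. For $\chi=0.1$, $1$ and $10$, it equals $3.64\times10^3$, $26.1$ and $0.082$.

At large $\chi$, the three parts of $\mathcal B$ cancel at order $1/\chi$ because $a_{\rm BX}\tilde r_p=3$, leaving $\Omega\simeq512\pi/(15\chi^3)$. This accounts for the three features reported in Ref. [5]: the negative sign of the logarithm, its growth at small $\chi$, and its near absence at large $\chi$. We have compared with these statements only, not with the underlying data.

*Outlook.*—Anisotropic interactions split a $p$-wave resonance, and Ref. [5] expected the square-root law to survive. We confirm this for finite-range potentials with axial and inversion symmetry. Suppose that only $d=1$ component ($m=0$) or $d=2$ components ($m=\pm1$) are resonant. Then Eq. (5) holds up to $O(\kappa\ln\kappa)$, with

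$$
\mathcal A_d=\frac d3\mathcal A,\qquad
\mathcal B_d=\frac d3\mathcal B+\frac{24\pi\,d(3-d)}{5\mu}\sum_\alpha\sum_\beta(3g''-g)\,z_\alpha z_\beta .\tag{12}
$$

The result also extends to spin-1 bosons with total spin $1$, whose scattering lengths for pair spin $0$ and $2$ we call $a^{(0)}$ and $a^{(2)}$. There $\mathcal A$ reproduces Ref. [6], and $\mathcal B$ follows from Eq. (10) with $a_{\rm BX}$ replaced by $(2a^{(0)}+a^{(2)})/3$. This establishes the logarithm conjectured in Ref. [6] and gives its coefficient.

Our error bounds are not uniform in the masses or near a threshold trimer. For example, (ii) fails at $\chi=\infty$ without a BB interaction, since both bosons can then occupy the threshold orbital. The derivation also does not cover van der Waals or dipolar tails.

*Conclusion.*—We have determined all divergent terms of the three-body amplitude at an interspecies $p$-wave resonance, together with the first term that vanishes there. Each is an elementary function of the masses, the scattering lengths and the $p$-wave effective range. The dominant elastic interaction is therefore universal on the dimer side as well. Recombination into the shallow dimer is universal through relative order $a_p^{-1}\ln a_p$.

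# Supplemental Material

## I. Faddeev equations near the resonance

Let $\epsilon_\alpha=\mu_\alpha/\mu$. We rescale the Jacobi momenta as $\mathbf k=\mathbf p_\alpha/\sqrt{\epsilon_\alpha}$ and $\mathbf Q=\sqrt{\epsilon_\alpha}\,\mathbf q_\alpha$, so that the kinetic energy is $k^2+Q^2$ in units of $1/2\mu$. The scaled parameters are

$$\bar a_\alpha=\sqrt{\epsilon_\alpha}\,a_\alpha,\qquad \bar\ell=\sqrt{\epsilon_r}\,\ell,\qquad \bar\kappa=\kappa/\sqrt{\epsilon_r}.$$

The pair coordinate $\mathbf x$ is restricted to a ball containing the range of the potentials. On it, $|\mathbf k\rangle$ denotes $e^{i\mathbf k\cdot\mathbf x}$, $|1\rangle$ the constant function, and $|x_m\rangle$ a Cartesian coordinate.

Put $s=\sin(\theta/2)$ and $c=\cos(\theta/2)=\sqrt{\epsilon_\alpha\epsilon_\beta}$. If the spectators $\alpha$ and $\beta$ have momenta $\mathbf Q$ and $\mathbf Q'$, the corresponding pair momenta are

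$$
\mathbf k=\sigma\,\frac{\mathbf Q'+s\mathbf Q}{c},\qquad \mathbf k'=-\sigma\,\frac{\mathbf Q+s\mathbf Q'}{c}.\tag{S1}
$$

The kinetic energy is then $\mathcal D/c^2$, with $\mathcal D=Q^2+Q'^2+2s\,\mathbf Q\cdot\mathbf Q'$. The scattered wave $\Phi_\alpha(\mathbf x,\mathbf Q)$ incident on pair $\alpha$ obeys

$$
\Phi=S+XT\Phi,\qquad
(X\Psi)_\alpha=-\sum_\beta\int\!\frac{d^3Q'}{(2\pi)^3}\,\frac{e^{i\mathbf k\cdot\mathbf x}\,\langle\mathbf k'|\Psi_\beta(\mathbf Q')\rangle}{c\,\mathcal D}.\tag{S2}
$$

Here $T$ applies the two-body operator $t_\alpha$ at energy $-Q^2+i0$. The source is $S=X\Psi^0$, with $\Psi^0_\beta=(2\pi)^3\delta(\mathbf Q)\,t_\beta|1\rangle$. The amplitude $U\equiv2\mu\,\mathcal U_0$ is the constant term, in the sense of Eq. (1), of $\sum_\alpha\langle1|t_\alpha|\Phi_\alpha(\mathbf Q)\rangle$.

The two-body Green's function $-e^{-Q|\mathbf x-\mathbf x'|}/(4\pi|\mathbf x-\mathbf x'|)$ is entire in $Q$ on the ball, so $t$ is meromorphic. For a resonant pair and $|Q|<\Lambda$, with $\Lambda$ small and fixed, we use a decomposition of Kowalski–Noyes type [10]:

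$$
t=t^{\rm reg}-\tau\sum_m|f_m\rangle\langle f_m|,\qquad \tau=-\langle x_m|t|x_m\rangle,\qquad |f_m\rangle=-t|x_m\rangle/\tau .\tag{S3}
$$

The function $f_m$ is not conjugated in the bra. The pole of $t$ has rank one for each $m$. Its form factor has a nonzero dipole moment, because the threshold state has a $1/x^2$ tail. Hence $t^{\rm reg}$ and $f_m$ are analytic in $Q$ and $\eta$. For nonresonant pairs, and for $|Q|>\Lambda$, we set $t^{\rm reg}=t$.

The lowest odd powers of $Q$ in the $s$- and $p$-wave Green's functions are $Q/4\pi$ and $-Q^3\mathbf x\cdot\mathbf x'/12\pi$. They give the standard expansions

$$
\begin{aligned}
\langle\mathbf k|t^{\rm reg}|1\rangle&=4\pi\bar a(1+\bar aQ)+O(k^2,Q^2),\\
\langle\mathbf k|f_m\rangle&=-ik_m[1+O(k^2)],\\
\tau&=\frac{12\pi\bar\ell}{\bar\kappa^2+Q^2-\bar\ell Q^3+O(Q^4)} .
\end{aligned}\tag{S4}
$$

The parameters in Eq. (S4) agree with those of the main text up to $O(\eta)$ corrections, which are relative corrections in the case of $\bar\kappa$. We treat $\bar\kappa$ in $\tau$ as independent of $\eta$ and restore $\eta=O(\kappa^2)$ at the end.

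To avoid the dimer poles, we deform the radial integration into the lower half plane [11]. The contour follows $\arg Q=-\vartheta$ up to $|Q|=\Lambda$, passes below the deep poles within the sector $-\vartheta\le\arg Q\le0$, and rejoins the real axis. We choose $0<\vartheta<(\pi-\max\theta)/2$. With $M=|Q|+|Q'|$ and $\lambda=|Q|+|\bar\kappa|$, we then have

$$|\mathcal D|\ge CM^2,\qquad |Q^2+\bar\kappa^2|\ge C\lambda^2$$

on the contour, for some $C>0$ and all $-\pi/2\le\arg\bar\kappa\le0$. This range covers both sides of the resonance. All estimates below are uniform for small $\bar\kappa$ in this range and for $\eta$ in a small complex disk.

Finally, we define the $s$- and $p$-wave amplitudes

$$
\begin{aligned}
\Phi_{\alpha0}&=\Phi_\alpha(\mathbf 0,\mathbf Q), & F_\alpha&=4\pi\bar a_\alpha(1+\bar a_\alpha Q)\,\Phi_{\alpha0},\\
i\hat Q_m\Phi_{\alpha1}&=\langle f_m|\Phi_\alpha\rangle, & P_\alpha&=-\tau\,\Phi_{\alpha1}.
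\end{aligned}\tag{S5}
$$

The pole term of $t$ emits the wave $P_\alpha\,\mathbf k\cdot\hat{\mathbf Q}\,[1+O(k^2)]$.

## II. Bounds on multiple scattering

We measure the size of an amplitude by

$$N[\Phi](Q)=\sum_\alpha\big(\|\Phi_\alpha(\cdot,\mathbf Q)\|+|\Phi_{\alpha1}/Q|\big).$$

The first term is the $L^2$ norm in $\mathbf x$. The second is present only for resonant pairs and $|Q|<\Lambda$. The basic estimate is

$$
N[XT\Phi](Q)\le C\int|dQ'|\,\frac{|Q'|^2}{M^2}\,N[\Phi](Q').\tag{S6}
$$

To derive it, note that $\|t^{\rm reg}\Phi\|$ and $|Q'P|$ are both bounded by $CN[\Phi]$. Bounding the integrand of Eq. (S2) by its modulus gives Eq. (S6), apart from a missing factor $|Q'|/M$ in the pole term and a missing factor $|Q|/M$ in $\Phi_{\alpha1}$. Parity supplies both:

- If $|Q'|<|Q|$, set $\mathbf Q'=0$ in $\mathbf k$, $\mathbf k'$ and $\mathcal D$. The pole term is then odd in $\hat{\mathbf Q}'$ and integrates to zero.
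- If $|Q|<|Q'|$, set $\mathbf Q=0$ in the same places. The integrand of $\langle f_m|X\Psi\rangle$ is then odd in $\hat{\mathbf Q}'$, because the total parity is even.

In each case the mean-value theorem gives the missing factor.

We now regard $(\Phi_\alpha,\Phi_{\alpha1}/Q)$ as a vector in the Hilbert space of rotationally invariant amplitudes with $\int|Q^2dQ|\,N^2<\infty$. Assumption (ii) means that $\Phi=XT\Phi$ has no nonzero solution in this space at $\bar\kappa=\eta=0$. For identical bosons we keep only symmetric states.

The operator $XT$ is compact. Indeed, for any large $K$, the part with $\min(|Q|,|Q'|)<K$ is Hilbert–Schmidt, since $M^{-4}$ is integrable over that region of $(\mathbf Q,\mathbf Q')$. The rest has norm $O(K^{-2})$, since the kinetic energy there exceeds $K^2$.

The parameter $\bar\kappa$ enters only through the factor $Q'^2\tau(Q')$ in the Hilbert–Schmidt part. This factor is uniformly bounded and converges pointwise, so $XT$ is norm continuous at $\bar\kappa=\eta=0$. By (ii) and the Fredholm alternative, $(1-XT)^{-1}$ is uniformly bounded nearby.

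Let $\Phi^{(n)}=(XT)^nS$. At small $Q$, Eq. (S6) acts on the size $N$ as follows:

$$
Q^{-2}\mapsto Q^{-1},\qquad L^2\mapsto Q^{-1/2},\qquad Q^{-1/2}\ \text{or}\ \ln Q\mapsto1 .\tag{S7}
$$

The middle statement uses the Cauchy–Schwarz inequality.

Since $N[S]=O(Q^{-2})$, the first iterate $\Phi^{(1)}$ is uniformly square integrable. So is $\Phi-S=(1-XT)^{-1}\Phi^{(1)}$. By Eq. (S7), the remainder

$$
\Phi-S-\Phi^{(1)}-\Phi^{(2)}=(XT)^2(\Phi-S)\tag{S8}
$$

has uniformly bounded $N$. All higher iterates together therefore contribute only $O(Q)$ to $\Phi_{\alpha1}$.

## III. Atom–dimer amplitude at low momenta

Equations (S1), (S2) and (S4) give

$$
S_{\alpha0}=-\frac{4\pi}{Q^2}\sum_\beta\frac{\bar a_\beta}{c}+O(1),\qquad S_{\alpha1}=-\frac{4\pi z_\alpha}{\bar\ell Q}+O(Q),\tag{S9}
$$

where $\bar a_\alpha\sum_\beta\bar a_\beta/c=y_\alpha$.

In $\Phi^{(1)}$ and $\Phi^{(2)}$ we may keep only the emitted wave $F+P\,\mathbf k'\cdot\hat{\mathbf Q}'$, with $|Q'|<\Lambda$. Each omitted piece changes $N$ by $O(1)$:

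1. The form-factor corrections in Eq. (S4) carry an extra factor $M^2$ and act on amplitudes with $N=O(Q'^{-2})$.
2. The part of $S$ linear in $\mathbf x$ is $O(1/Q')$ and odd in $\mathbf Q'$. When it passes through $t^{\rm reg}$, it gains a factor $Q'$ by the parity argument of Sec. II.
3. The rest of the $\mathbf x$ dependence is $O(1)$ in $S$ and $O(\ln Q')$ in $\Phi^{(1)}$, and Eq. (S7) applies.
4. Momenta $|Q'|>\Lambda$ are controlled by the $L^2$ norm.

Put $v=Q'/Q$, $\zeta=\hat{\mathbf Q}\cdot\hat{\mathbf Q}'$ and $D=1+v^2+2sv\zeta$. The reduced kernel acts as

$$
\begin{aligned}
\Phi_{\alpha0}&\leftarrow-\frac1{4\pi Q}\sum_\beta\int dv\,\Big[K_0(v)\,Q'^2F_\beta-\sigma v^{-2}K_1(1/v)\,Q'^3P_\beta\Big],\\
\Phi_{\alpha1}&\leftarrow-\frac1{4\pi}\sum_\beta\int dv\,\Big[\sigma K_1(v)\,Q'^2F_\beta-K_2(v)\,Q'^3P_\beta\Big],
\end{aligned}\tag{S10}
$$

where $F_\beta$ and $P_\beta$ are evaluated at $Q'$, and

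$$
K_0=\int_{-1}^1\frac{d\zeta}{\pi cD},\qquad
K_1=\int_{-1}^1\frac{(v\zeta+s)\,d\zeta}{\pi c^2D},\qquad
K_2=\int_{-1}^1\frac{(s^2+\zeta^2\cos\theta)\,d\zeta}{\pi c^3D}.\tag{S11}
$$

For $K_2$ we used the identity

$$(v\zeta+s)(\zeta+sv)=s\zeta D+v(s^2+\zeta^2\cos\theta),$$

whose first term drops out of the angular integral.

With $\cos\psi=s\zeta$, one has $\int_0^\infty dv/D=\psi/\sin\psi$. Integrating over $\zeta$ gives

$$\iint\frac1D=\frac{\pi\theta}{2s},\qquad \iint\frac{\zeta^2}{D}=\frac{\pi(\theta-\sin\theta)}{4s^3},\qquad \iint\frac{v\zeta}{D}=-s\iint\frac{\zeta^2}{D}.$$

The last relation follows from $v/D=\tfrac12\partial_v\ln D-s\zeta/D$. Consequently

$$
\int_0^\infty K_0\,dv=g,\qquad\int_0^\infty K_1\,dv=g',\qquad\int_0^\infty K_2\,dv=g''.\tag{S12}
$$

All kernels in Eq. (S10) are $O(1/(1+v^2))$. The measures $K_0\,dv$ and $K_2\,dv$ are invariant under $v\to1/v$. At large $v$,

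$$
K_1\simeq\frac{2s}{3\pi c^2v^2},\qquad K_2\simeq\frac{2(1+s^2)}{3\pi c^3v^2},\tag{S13}
$$

with relative corrections $O(v^{-2})$.

Next, let $\xi=Q/\bar\kappa$ and $n(\xi)=\xi^2/(1+\xi^2)$, so that

$$\tau=\frac{12\pi\bar\ell}{Q^2+\bar\kappa^2}\,\big[1+\bar\ell Q\,n(\xi)+O(Q^2)\big].$$

To leading order, the source emits $Q^2F_\alpha=-16\pi^2y_\alpha$ and $Q^3P_\alpha=48\pi^2z_\alpha n(\xi)$. We insert these in Eq. (S10) and extend the integrals to infinity, which changes $N$ by $O(1)$. The resulting contribution to $\Phi_{\alpha1}$ is $-4\pi J_\alpha(\xi)$, where

$$
J_\alpha(\xi)=-\sum_\beta\Big[\sigma g'y_\beta+3z_\beta\int_0^\infty K_2(v)\,n(v\xi)\,dv\Big].\tag{S14}
$$

Including the terms linear in $Q$ from Eq. (S4), the emitted amplitudes at the next order are

$$
Q^2\delta F_\alpha=-16\pi^2\bar a_\alpha Q\,Y_\alpha(\xi),\qquad Q^3\delta P_\alpha=48\pi^2\bar\ell Q\,n(\xi)Z_\alpha(\xi),\tag{S15}
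$$

with

$$
\begin{aligned}
Y_\alpha(\xi)&=y_\alpha-\sum_\beta\Big[g\,y_\beta+3\sigma z_\beta\int_0^\infty v^{-2}K_1(1/v)\,n(v\xi)\,dv\Big],\\
Z_\alpha(\xi)&=z_\alpha n(\xi)+J_\alpha(\xi).
\end{aligned}
$$

These functions are bounded. By Eq. (S12), they approach the constants $Y_\alpha$ and $Z_\alpha$ of Eq. (4) with error $O(1/\xi)$. Further corrections to the emitted amplitudes have size $O(\ln Q)$ in the sense of Eq. (S7) and are negligible.

We insert Eq. (S15) in Eq. (S10) once more. The region $|Q'|<\lambda$ contributes

$$O\big(|Q|\,[1+\ln(\lambda/|Q|)]\big)=O(\lambda)$$

to $\Phi_{\alpha1}$. In the region $\lambda<|Q'|<\Lambda$, we use Eq. (S13) and the limiting constants. Their relative errors are $O(\lambda/Q')$ and contribute $O(Q)$. The remaining integral is a logarithm. Together with Eq. (S8), this proves

$$
\Phi_{\alpha1}=-4\pi\Big[\frac{z_\alpha}{\bar\ell Q}+J_\alpha(\xi)+L_\alpha Q\ln(\lambda/\Lambda)+O(\lambda)\Big],\tag{S16}
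$$

where

$$
\begin{aligned}
L_\alpha&=\frac2{3\pi}\sum_\beta\Big[\frac{\sigma s}{c^2}\,\bar a_\beta Y_\beta+\frac{3(1+s^2)}{c^3}\,\bar\ell Z_\beta\Big]\\
&=\frac{2}{3\pi\sqrt{\epsilon_r}}\sum_\beta\Big[\sigma w\,a_\beta Y_\beta+3\ell(1+2w^2)Z_\beta\Big].
\end{aligned}\tag{S17}
$$

The same estimates hold when the external momentum $Q$ is real.

As a check, we drop the resonant channels. The quantities $-\epsilon_\alpha Y_\alpha$, $4\epsilon_\alpha^2J_\alpha/\pi$ and $-9\epsilon_\alpha^{5/2}L_\alpha$ then equal the coefficients $w_i$, $c_i$ and $\#_{ip}$ of the coordinate-space "21-expansion" of Wang and Tan [4].

## IV. Three-body transition amplitude

We obtain $U$ from its derivative with respect to $\bar\kappa^2$, denoted by a dot. This is a three-body form of the $p$-wave adiabatic relation [12].

The operators $X$ and $T$ are symmetric with respect to the bilinear form

$$(\Phi,\Psi)=\sum_\alpha\int\frac{d^3Q}{(2\pi)^3}\int d^3x\;\Phi_\alpha(\mathbf x,-\mathbf Q)\,\Psi_\alpha(\mathbf x,\mathbf Q).$$

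Differentiating Eq. (S2) gives $(1-XT)\dot\Phi=X\dot T\Phi$. At fixed $\bar\kappa\ne0$, $\dot T\Phi$ is a pure pole term with $P=O(1/Q)$. By Sec. II and dominated convergence, $\dot\Phi$ is then bounded and continuous at $Q=0$. The singular terms in Eq. (1) thus do not depend on $\bar\kappa$, and

$$\dot U=(\Psi^0,\dot\Phi)=(S,T\dot\Phi)+(S,\dot T\Phi).$$

Using $S=\Phi-XT\Phi$, we have

$$(S,T\dot\Phi)=(T\Phi,(1-XT)\dot\Phi)=(XT\Phi,\dot T\Phi).$$

These integrals converge at the origin, since $\Phi=O(Q^{-2})$ and $\dot\Phi=O(1)$. Hence $\dot U=(\Phi,\dot T\Phi)$. With $\dot\tau=-\tau^2/(12\pi\bar\ell)$, we arrive at the exact relation

$$
\frac{\partial U}{\partial\bar\kappa^2}=\frac1{12\pi\bar\ell}\sum_\alpha\int_{|Q|<\Lambda}\frac{d^3Q}{(2\pi)^3}\,P_\alpha^2 .\tag{S18}
$$

Substituting Eq. (S16) gives

$$
\frac{\partial U}{\partial\bar\kappa}=\frac{192\pi\bar\kappa}{\bar\ell}\sum_\alpha\int dQ\,
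\frac{z_\alpha^2+2\bar\ell z_\alpha\big[QZ_\alpha(\xi)+L_\alpha Q^2\ln(\lambda/\Lambda)\big]+O(|Q|\lambda)}{(Q^2+\bar\kappa^2)^2},\tag{S19}
$$

where the sum runs over resonant pairs. The error term contributes $O(1)$. So does replacing $\ln\lambda$ by $\ln\bar\kappa$, or extending the integral to infinity. We can then rotate $\xi$ to the real axis.

The first and third terms follow from

$$\int_0^\infty\frac{d\xi}{(1+\xi^2)^{2}}=\int_0^\infty\frac{\xi^2\,d\xi}{(1+\xi^2)^{2}}=\frac\pi4 .$$

For the second term, we use $\xi\,d\xi/(1+\xi^2)^2=dn/2$. Integration by parts shows that $I(v)=\int_0^1n(v\xi)\,dn(\xi)$ satisfies $I(v)+I(1/v)=1$. The inversion symmetry of $K_2\,dv$ then gives $\int K_2I\,dv=g''/2$. Therefore

$$
\int_0^1Z_\alpha(\xi)\,dn=\frac12\Big[z_\alpha-\sum_\beta\left(2\sigma g'y_\beta+3g''z_\beta\right)\Big]\equiv\frac{W_\alpha}{2}.\tag{S20}
$$

Collecting the three terms,

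$$
\frac{\partial U}{\partial\bar\kappa}=\sum_\alpha\Big[\frac{48\pi^2z_\alpha^2}{\bar\ell\,\bar\kappa^2}+\frac{96\pi z_\alpha W_\alpha}{\bar\kappa}+96\pi^2z_\alpha L_\alpha\ln(\bar\kappa/\Lambda)\Big]+O(1).\tag{S21}
$$

This holds uniformly throughout $-\pi/2\le\arg\bar\kappa\le0$. Integration therefore produces a single constant for both sides of the resonance. That constant is a uniform limit of functions analytic in $\eta$, so it is analytic in $\eta$.

We now restore $\eta=O(\kappa^2)$. Evaluating all coefficients at $\eta=0$ changes $U$ only by $O(\kappa)$. Dividing by $2\mu$, and using $\bar\ell\bar\kappa=\ell\kappa$ and Eq. (S17), we obtain Eqs. (5) and (6).

## V. Recombination into the shallow dimer

Let $\bar\kappa=-i\bar k$. The pole of $\tau$ lies at $Q_0=\bar k+\bar\ell\bar k^2/2+O(\bar k^3)$, with residue

$$\mathrm{Res}\,\tau=\frac{6\pi\bar\ell}{\bar k}\,\big[1+\bar\ell\bar k+O(\bar k^2)\big].$$

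In our notation, the shallow-dimer term of the three-body optical theorem [5] is

$$
2\mu\,\Gamma_{\rm sh}=\sum_\alpha\frac{Q_0^2}{2\pi}\,\mathrm{Res}\,\tau\;|\Phi_{\alpha1}(Q_0)|^2 .\tag{S22}
$$

We evaluate Eq. (S16) at $\xi=i+O(\bar k)$, where $J_\alpha$ is analytic by the contour deformation. This gives

$$
2\mu\,\Gamma_{\rm sh}=\frac{48\pi^2}{\bar\ell\bar k}\big[1+\bar\ell\bar k+O(\bar k^2)\big]\sum_\alpha\Big|z_\alpha+\bar\ell\bar kJ_\alpha(i)+\bar\ell L_\alpha\bar k^2\ln(\bar k/\Lambda)+O(\bar k^2)\Big|^2 .\tag{S23}
$$

The real part of $J_\alpha(i)$ is a principal-value integral. Since $n(iv)+n(i/v)=1$, inversion symmetry gives $z_\alpha+2\,\mathrm{Re}\,J_\alpha(i)=W_\alpha$. Expanding Eq. (S23) yields the first line of Eq. (7).

Its three terms equal those found by setting $\kappa=-ik_b$ in Eq. (5), which is a second check. Subtracting them from $-\mathrm{Im}\,\mathcal U_0$ gives the second line of Eq. (7) for $a_p>0$. For $a_p<0$, that line follows directly from Eq. (5).

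If all $z_\alpha$ vanish on resonance, then $z_\alpha=O(\bar k^2)$ nearby and $J_\alpha=Z_\alpha+O(\bar k^2)$. Equation (S23) then gives Eq. (8).

## VI. Split resonances and spin-1 bosons

For a split resonance, the sum in Eq. (S3) runs over the range of a projector $\Pi$ of rank $d$. The amplitude $P\hat{\mathbf Q}$ becomes an odd vector function of $\mathbf Q$, and $N$ is replaced by its root mean square over directions. The estimates of Secs. II and III rely only on parity. They remain valid if (ii) is imposed on even-parity states with zero angular-momentum projection.

In Eq. (S19), the terms with one projector acquire the angular average of $\hat{\mathbf Q}\cdot\Pi\hat{\mathbf Q}$, which is $d/3$. The transfer term contains $(\hat{\mathbf Q}\cdot\Pi\mathbf k)(\mathbf k'\cdot\Pi\hat{\mathbf Q}')$, integrated over both directions. We may therefore average $\Pi$ over rotations:

$$
\begin{gathered}
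\overline{\Pi_{ij}\Pi_{kl}}=h_1\delta_{ij}\delta_{kl}+h_2(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),\\
h_1=\frac{d(2d-1)}{15},\qquad h_2=\frac{d(3-d)}{30}.
\end{gathered}\tag{S24}
$$

The two new contractions add up to

$$(1+sv\zeta)(v+s\zeta)+\zeta(v\zeta+s+sv^2+s^2v\zeta)=2s\zeta D+v(1+\zeta^2\cos\theta).$$

Thus $K_2$ is replaced by $(h_1+h_2)K_2+h_2K_0$, which has the same inversion symmetry. In Eq. (S20), $g''$ becomes $(h_1+h_2)g''+h_2g$. The remaining terms of $\partial U/\partial\bar\kappa$ are $O(\ln\bar\kappa)$. This proves Eq. (12).

For spin-1 bosons, the amplitudes become vectors in spin space and the scattering lengths become matrices. The products in Eq. (6) are then scalar products, and the derivation is otherwise unchanged.

We use the states of total spin $1$ from Ref. [6]. The incoming state $|+\rangle$ is fully symmetric. The unit vectors $|e_\alpha\rangle=|[-]\rangle_\alpha$ are orthogonal to it and sum to zero. In this basis,

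$$a_\alpha|+\rangle=\tilde a|+\rangle+\delta|e_\alpha\rangle,\qquad a_\alpha|e_\alpha\rangle=\delta|+\rangle+a'|e_\alpha\rangle,$$

with

$$\tilde a=\frac{5a^{(0)}+4a^{(2)}}{9},\qquad a'=\frac{4a^{(0)}+5a^{(2)}}{9},\qquad \delta=\frac{2\sqrt5}{9}\big(a^{(0)}-a^{(2)}\big).$$

All three pairs are resonant, and $w=1/\sqrt3$. For cyclic $(\alpha,\beta,\gamma)$,

$$
z_\alpha=\ell w\delta\,\big(|e_\beta\rangle-|e_\gamma\rangle\big),\qquad z_\beta+z_\gamma=-z_\alpha,\qquad y_\beta-y_\gamma=\frac{2\tilde a-a'}{\ell w}\,z_\alpha .\tag{S25}
$$

For particles of mass $m$, Eq. (6) now gives

$$m\mathcal A=\frac{160\sqrt3\,\pi^2}{9}\,\ell\,\big(a^{(0)}-a^{(2)}\big)^2,$$

in agreement with Eq. (27) of Ref. [6]. It also gives Eq. (10), with $a_{\rm BX}$ replaced by $2\tilde a-a'=(2a^{(0)}+a^{(2)})/3$.
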